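\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\proj}{{\mathsf{proj}}}
\newcommand{\hpr}{{\mathsf{hpr}}}
\newcommand{\ac}{{\mathsf{ac}}}
\newcommand{\ctr}{{\mathsf{ctr}}}
\newcommand{\spn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

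\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\begin{document}

\title[Model structures via terminal based complexes]
{Derived and contraderived model structures \\
via terminal based complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski and \v S\v tov\'\i\v cek proved that complexes in a locally
presentable abelian category with enough projective objects carry
a projective derived and a contraderived model structure, both
cofibrantly generated, hereditary, and abelian.
We give a short self-contained proof which does not use the small object
argument.
The complexes of free objects with chosen bases mapping to a given
complex form a category with a terminal object.
This object is a contraderived resolution, and it contains a homotopy
projective resolution as a subcomplex.
We also recover the results on generation of the two homotopy
categories, and use the same terminal object to show that every locally
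presentable abelian category has a locally small derived category.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\medskip

An unbounded complex can be resolved by projective objects in two ways.
Following Spaltenstein~\cite{Spa}, one can ask for a homotopy projective
resolution, which differs from the given complex by an acyclic one.
Following J\o rgensen~\cite{Jor}, Neeman~\cite{Neem}, and
Becker~\cite{Bec}, one can admit all complexes of projectives as
resolutions, and require the difference to be \emph{contraacyclic}, that
is, right orthogonal to all of them in the homotopy category.
Resolutions of the first kind compute the derived category, and those of
the second kind compute the contraderived category.

Positselski and \v S\v tov\'\i\v cek~\cite{PS} showed that both kinds
exist in every locally presentable abelian category $\sB$ with enough
projective objects, although coproducts and directed colimits in $\sB$
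need not be exact.
Their main result \cite[Theorems~6.6, 6.9, 7.3, and~7.5]{PS} says that
each kind of resolution comes from a hereditary complete cotorsion pair
and a cofibrantly generated hereditary abelian model structure on
the category of complexes.
The purpose of this paper is to give a simpler proof of this result,
which is our Theorem~\ref{main}.

The proof in~\cite{PS} rests on the Eklof--Trlifaj theorem for locally
presentable abelian categories, which was deduced from Quillen's small
object argument in~\cite{PR}.
This is combined with a transfinite filtration of complexes of
projectives, and then with Hovey's correspondence between cotorsion
pairs and model structures~\cite{Hov}.
The later paper~\cite{PSdg} follows the same plan for DG-categories.
Some shortcuts are known.
The derived half of the theorem is covered by the work of Christensen
and Hovey~\cite{CH}, and for the contraderived half one can work in
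the termwise split exact structure, as Saor\'\i n and
\v S\v tov\'\i\v cek do~\cite{SS}.
These routes still produce the resolution by a transfinite iteration.
In the contraderived case, the iteration makes the kernel orthogonal to
a set of small complexes, and a second transfinite argument extends
the orthogonality to all complexes of projectives.

We replace both steps by a universal property.
Fix a complex $C$, and consider the complexes of free objects mapping
to~$C$, each with a chosen basis.
As morphisms, allow only the maps taking basis elements to basis
elements.
Colimits in this category are computed on the bases, so exactness
questions do not arise, and the colimit of all the small objects is
a terminal object $\pi\colon Q\to C$.
Now let $T$ be a complex of free objects, of any size, and let
$T\to\ker\pi$ be any morphism of complexes.
The cone of $T\to Q$ is again an object of our category, so it retracts
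onto~$Q$.
Such a retraction is a null-homotopy of $T\to\ker\pi$.
Thus $\ker\pi$ is contraacyclic.
A homotopy projective resolution is then obtained by intersecting
certain subsets of the basis of~$Q$.

The construction of $Q$ is modelled on that of final coalgebras by Aczel
and Mendler~\cite{AM} and Barr~\cite{Barr}, and the retraction argument
resembles the proof of Wakamatsu's lemma \cite[Lemma~2.1.1]{Xu}.
The closest precedents in homotopy theory are Athorne's
description~\cite{Ath} of Garner's factorization~\cite{Gar} as
a universal cell complex, and the ``fat small object argument'' of
Makkai, Rosick\'y, and Vok\v r\'\i nek~\cite{MRV}, who take a colimit of
small presented cell complexes.
In those works the cells are attached in a well-founded order.
Our bases carry no order, and this is why arbitrary complexes of free
objects can be handled directly.
From the earlier proofs we keep three elementary ingredients:
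a counting argument (Lemma~\ref{small}), the split case of Eklof's lemma
(Lemma~\ref{zorn}), and the passage from resolutions to a model
structure as in~\cite{CH}.
Eklof's lemma serves to check homotopy projectivity and cofibrant
generation; the contraderived resolution does not depend on it.

Sections~\ref{based-secn}--\ref{model-secn} contain the whole proof of
the main theorem.
The other two sections are applications of the same construction.
In Section~\ref{gen-secn} we prove directly that both homotopy
categories are well generated, and that a projective generator of $\sB$
generates the derived category.
In Section~\ref{hom-secn} we drop the assumption on projectives and
reprove \cite[Theorem~10.5]{PS} on Hom sets in derived categories.
We do not treat the extension of this last result to exact categories,
nor the results on Grothendieck categories in
\cite[Sections~8--9]{PS}.

\Section{Based Complexes} \label{based-secn}

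Let $\sE$ be a locally presentable abelian category.
We write $\sC(\sE)$, $\sK(\sE)$, and $\sD(\sE)$ for its category of
unbounded complexes, homotopy category, and derived category.
For complexes $A$ and $B$, the symbol $\Hom(A,B)$ without a subscript
denotes the complex of homogeneous maps, with the differential
$\partial f=df-(-1)^{|f|}fd$.
The cone of a morphism $f\colon A\to B$ is $B\oplus A[1]$ with
the differential $d(b,a)=(db+fa,\,-da)$; formulas of this kind are
shorthand for matrices of morphisms.

Fix a generator $G$ of $\sE$ and an infinite regular cardinal $\kappa$
for which $G$ is $\kappa$-presentable.
Call a set \emph{small} if its cardinality is at most~$\kappa$.
A coproduct $G^{(X)}$ of copies of $G$ is the $\kappa$-directed colimit
of its subcoproducts with fewer than $\kappa$ summands.
Hence
\begin{equation} \label{support}
 \text{every morphism $G\to G^{(X)}$ factors through $G^{(Y)}$
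 for some small $Y\subset X$.}
\end{equation}

An \emph{element} of degree $n$ of a complex $C$ is a morphism
$G\to C^n$.
A \emph{based complex} is a complex $T$ together with a graded set
$X=\coprod_nX^n$, its \emph{basis}, and identifications
$T^n=G^{(X^n)}$.
We view each $x\in X$ as an element of~$T$.
A homogeneous map out of $T$ is given by its values on the basis, and
these can be prescribed freely.
A \emph{based morphism} is a degree-preserving map of bases, not
necessarily injective, which induces a morphism of complexes.
A based complex is \emph{small} if its basis is.

For $Y\subset X$, let $\spn Y$ be the graded direct summand of $T$
spanned by~$Y$.
Note that $\spn Y\cap\spn Z=\spn{Y\cap Z}$.
We write $t\in\spn Y$ if the element $t$ factors through~$\spn Y$.
The subset $Y$ is \emph{closed} if $dy\in\spn Y$ for all $y\in Y$; then
$\spn Y$ is a based subcomplex of~$T$.
Unions of closed subsets are closed, and so are images of closed subsets
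under based morphisms.

\begin{lem} \label{small}
Every small subset of the basis of a based complex is contained in
a small closed subset.
\end{lem}

\begin{proof}
This is the counting step in the second proof of
\cite[Proposition~7.2]{PS}, which follows~\cite{SS}.
Starting from the given subset $Y_0$, use~\eqref{support} to choose small
subsets $Y_1,Y_2,\dots$ with $dy\in\spn{Y_{i+1}}$ for all $y\in Y_i$.
The union of all the $Y_i$ is small and closed.
\end{proof}

\begin{lem} \label{zorn}
Let $T$ be a based complex with basis $X$, and let $A$ be a complex.
Let $\cY$ be a family of closed subsets of $X$ which contains
$\varnothing$ and is stable under unions of chains.

\textup{(a)} Given a morphism $f\colon T\to A$, consider the pairs
$(Y,h)$ with $Y\in\cY$, $h\in\Hom^{-1}(\spn Y,A)$, and
$\partial h=f|_{\spn Y}$, ordered by extension.
There is a maximal such pair.

\textup{(b)} Suppose that every $Y\in\cY$ other than $X$ is properly
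contained in some $Y'\in\cY$ for which\/ $\Hom(\spn{Y'}/\spn Y,\,A)$ is
acyclic.
Then\/ $\Hom(T,A)$ is acyclic.
\end{lem}

\begin{proof}
This is a form of Eklof's lemma \cite[Lemma~1]{ET}.
Homotopies are given by their values on basis elements, so the union of
a chain of pairs is a pair, and (a) follows from Zorn's lemma.
For (b), after shifting $A$, it suffices to show that $Y=X$ for
a maximal pair $(Y,h)$.
Otherwise choose $Y'$ and extend $h$ by zero to a map $h'$
on~$\spn{Y'}$.
The morphism $f-\partial h'$ on $\spn{Y'}$ descends to $\spn{Y'}/\spn Y$,
so it equals $\partial k$ for some $k$ vanishing on~$\spn Y$.
The pair $(Y',\,h'+k)$ contradicts maximality.
\end{proof}

Unless we say otherwise, $\cY$ will be the family of all closed subsets.

\Section{The Terminal Based Complex} \label{terminal-secn}

Let $C$ be a complex in~$\sE$.
A \emph{based complex over $C$} is a based complex $T$ with an arbitrary
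morphism of complexes $T\to C$.
These form a category, whose morphisms are the based morphisms commuting
with the maps to~$C$.

\begin{prop} \label{terminal}
The category of based complexes over $C$ has a terminal object
$\pi\colon Q\to C$.
\end{prop}

\begin{proof}
The argument is a standard one for categories of coalgebras;
cf.~\cite{AM,Barr}.
The functor $X\mapsto G^{(X)}$ is left adjoint to $\Hom_\sE(G,{-})$, so it
preserves colimits.
Therefore, the termwise colimit of a diagram of based complexes over $C$
is a based complex over $C$, whose basis is the colimit of the bases.
Up to isomorphism, the small based complexes over $C$ form a set.
Let $Q$ be the colimit of the full subcategory which they span, with
the structure morphisms $u_S\colon S\to Q$.

Let $T$ be any based complex over~$C$.
For a basis element $x$ of $T$, choose a small closed subset $Y\ni x$ by
Lemma~\ref{small}, and put $u_T(x)=u_{\spn Y}(x)$.
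Two choices of $Y$ give the same result, as one sees by comparing both
with their union.
This defines a based morphism $u_T\colon T\to Q$ over $C$, which is
the structure morphism when $T$ is small.
A based morphism $v\colon T\to T'$ over $C$ restricts to morphisms
$\spn Y\to\spn{v(Y)}$ of small based complexes, so
\[
 u_{T'}\,v=u_T.
\]
Taking $v=u_S$ gives $u_Qu_S=u_S$ for every small $S$, whence $u_Q=\id$.
Taking $T'=Q$ now shows that every based morphism $T\to Q$ over $C$ is
equal to~$u_T$.
\end{proof}

The universal property concerns based morphisms only.
The next proposition applies it to arbitrary ones, and is the key step
of the paper.

\begin{prop} \label{solve}
Let $T$ be a based complex, let $z\colon T\to Q$ be any morphism of
complexes, and let $c\in\Hom^{-1}(T,C)$ satisfy $\partial c=\pi z$.
Then there exists $h\in\Hom^{-1}(T,Q)$ with $\partial h=z$ and $\pi h=c$
which takes basis elements to basis elements.
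\end{prop}

\begin{proof}
The complex $\cone(z)=Q\oplus T[1]$ is based by the disjoint union of
the two bases.
The equation $\partial c=\pi z$ says that $(q,t)\mapsto\pi q+ct$ is
a morphism of complexes $\cone(z)\to C$.
So there is a based morphism $r\colon\cone(z)\to Q$ over~$C$.
Its restriction to $Q$ is an endomorphism of the terminal object, hence
the identity.
Thus $r(q,t)=q+ht$ for some $h$ taking basis elements to basis elements.
We have $dh+hd=z$ because $r$ commutes with the differentials, and
$\pi h=c$ because $r$ is a morphism over~$C$.
\end{proof}

\begin{cor} \label{fill}
\textup{(a)} The complex\/ $\Hom(T,\ker\pi)$ is acyclic for every based
complex~$T$.

\textup{(b)} Let $z$ be an element of $Q$ of degree $n+1$, and let $c$ be
an element of $C$ of degree $n$, such that $dz=0$ and $\pi z=dc$.
Then $Q$ has a basis element $x$ with $dx=z$ and $\pi x=c$.
\end{cor}

\begin{proof}
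For (a), apply Proposition~\ref{solve} to the shifts of $T$, with $c=0$.
For (b), apply it to $T=G[-n-1]$.
\end{proof}

\begin{rem}
Proposition~\ref{solve} solves the system of equations
$d(ht)=zt-h(dt)$, with one unknown $ht$ for each basis element $t$
of~$T$.
In an unbounded complex each unknown may depend on further ones without
end, so one cannot solve for them one at a time.
In this respect the proposition is an analogue of the Solution Lemma for
non-well-founded sets~\cite{Acz}.
\end{rem}

\Section{Projective Derived and Contraderived Model Structures}
\label{model-secn}

In this section and the next, $\sB$ is a locally presentable abelian
category with enough projective objects.
Covering a generator by a projective object, we obtain a projective
generator~$P$.
We apply the preceding sections with $\sE=\sB$ and $G=P$.
A complex $A$ is acyclic if and only if $\Hom(P,A)$ is acyclic, and
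a morphism of complexes is an epimorphism if and only if it is surjective
on elements.

We use the notation of~\cite{PS}.
The class of complexes of projective objects is $\sC(\sB_\proj)$, and that
of acyclic complexes is $\sC(\sB)_\ac$.
A complex $T$ is \emph{homotopy projective} if $\Hom(T,A)$ is acyclic for
all acyclic~$A$; this property is indicated by the subscript~$\hpr$.
A complex $A$ is \emph{contraacyclic} if $\Hom(T,A)$ is acyclic for all
$T\in\sC(\sB_\proj)$.
Such complexes form the class $\sC(\sB)^\ctr_\ac$, and the Verdier
quotient of $\sK(\sB)$ by them is the \emph{contraderived category}
$\sD^\ctr(\sB)$.

Let $C$ be a complex in $\sB$, let $\pi\colon Q\to C$ be the terminal
based complex over it, and let $X$ be the basis of~$Q$.

\begin{prop} \label{contra}
\textup{(a)} The morphism $\pi$ is an epimorphism with contraacyclic
kernel.

\textup{(b)} A complex $A$ is contraacyclic whenever\/ $\Hom(S,A)$ is
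acyclic for all small based complexes~$S$.
\end{prop}

\begin{proof}
Let $c$ be an element of~$C$.
Using Corollary~\ref{fill}(b) twice, we find $y,x\in X$ with
\begin{equation} \label{onto}
 dy=0,\quad \pi y=dc,\qquad dx=y,\quad \pi x=c.
\end{equation}
So $\pi$ is an epimorphism.
Every complex of projectives becomes a based complex after adding
a suitable complex of projectives with zero differential.
Hence contraacyclicity can be tested on based complexes, and (a) follows
from Corollary~\ref{fill}(a).
Part~(b) follows from Lemma~\ref{zorn}(b): take for $Y'$ the union of $Y$
with a small closed subset not contained in~$Y$.
\end{proof}

Call a subset $U\subset X$ \emph{saturated} if it contains every
$x\in X$ with $dx\in\spn U$.
Let $V$ be the intersection of all saturated subsets.
It is saturated itself.

\begin{prop} \label{derived}
\textup{(a)} The subset $V$ is closed, and $\pi$ restricts to
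an epimorphism $\spn V\to C$ with acyclic kernel.

\textup{(b)} For every closed subset $Z\subset V$, and in particular for
$Z=V$, the complex $\spn Z$ is homotopy projective.
\end{prop}

\begin{proof}
Part~(a): the set $V'=\{x\in X\mid dx\in\spn V\}$ is contained in~$V$.
It is therefore saturated, so $V'=V$ and $V$ is closed.
The elements $y$ and $x$ in~\eqref{onto} belong to $V$ by saturation, so
$\spn V\to C$ is an epimorphism.
If $z\in\spn V$ satisfies $dz=0$ and $\pi z=0$, then
Corollary~\ref{fill}(b) provides $x\in X$ with $dx=z$ and $\pi x=0$.
Again $x\in V$ by saturation, so the kernel is acyclic.

Part~(b): let $Y\subsetneq Z$ be closed.
The set $U=Y\cup(X\setminus Z)$ does not contain $V$, so it is not
saturated.
Thus there is $x\in Z\setminus Y$ with $dx\in\spn U\cap\spn Z=\spn Y$.
Then $Y'=Y\cup\{x\}$ is closed, and $\spn{Y'}/\spn Y$ is a shift of~$P$.
So Lemma~\ref{zorn}(b) applies to $\spn Z$ and any acyclic complex~$A$.
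\end{proof}

We can now prove the main theorem.
It comprises Theorems~6.6, 6.9, 7.3, and~7.5, Lemmas~6.10 and~7.6, and
Corollaries~6.7 and~7.4 of~\cite{PS}.

\begin{thm} \label{main}
Let\/ $\sB$ be a locally presentable abelian category with enough
projective objects, and let $(\sL,\sW)$ be either of the pairs
\[
 \bigl(\sC(\sB_\proj)_\hpr,\ \sC(\sB)_\ac\bigr),\qquad
 \bigl(\sC(\sB_\proj),\ \sC(\sB)^\ctr_\ac\bigr).
\]

\textup{(a)} There is a cofibrantly generated hereditary abelian model
structure on\/ $\sC(\sB)$ whose cofibrations are the monomorphisms with
cokernel in\/~$\sL$, whose fibrations are the epimorphisms, and whose weak
equivalences are the morphisms with cone in\/~$\sW$.

\textup{(b)} The pair $(\sL,\sW)$ is a hereditary complete cotorsion pair
in\/ $\sC(\sB)$, generated by a set.

\textup{(c)} The natural functors\/ $\sK(\sB_\proj)_\hpr\to\sD(\sB)$ and\/
$\sK(\sB_\proj)\to\sD^\ctr(\sB)$ are triangulated equivalences.
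\end{thm}

\begin{proof}
What remains is formal; the check of the model axioms follows
\cite[Section~2]{CH}.
In both cases we have the following three properties.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $\sL$ consists of the complexes of projectives $T$ for which
$\Hom(T,A)$ is acyclic for all $A\in\sW$.
\item There is a shift-invariant set $\sS\subset\sL$ such that $A\in\sW$
whenever $\Hom(S,A)$ is acyclic for all $S\in\sS$.
\item Every complex is the target of an epimorphism from a complex in
$\sL$ with kernel in~$\sW$.
\end{enumerate}
Indeed, (i) holds by definition.
In (ii), take the shifts of $P$ in the first case, and representatives of
the small based complexes in the second (Proposition~\ref{contra}(b)).
Property~(iii) is Proposition~\ref{derived} or~\ref{contra}(a).

By (i) and~(ii), a morphism $f$ is a weak equivalence if and only if
$\Hom(T,f)$ is a quasi-isomorphism for all $T\in\sL$.
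So weak equivalences satisfy two-out-of-three and are closed under
retracts; clearly, fibrations and cofibrations are closed under retracts
as well.
The functors $\Hom(T,{-})$, \,$T\in\sL$, are exact.
Hence an epimorphism (a monomorphism) is a weak equivalence if and only
if its kernel (cokernel) is in~$\sW$; and if two terms of a short exact
sequence are in $\sW$, then so is the third.
Limits and colimits in $\sC(\sB)$ exist and are computed termwise.

\smallskip\noindent\emph{Lifting.}
Let $i\colon A\to B$ be a cofibration with cokernel $T$, and let
$p\colon M\to N$ be a fibration with kernel~$K$.
If $p$ is a weak equivalence, then $\Hom(T,K)$ is acyclic by~(i).
If $i$ is a weak equivalence, then $\Hom(T,T)$ is acyclic by~(i), so $T$
is contractible, and $\Hom(T,K)$ is acyclic again.
Now let $a\colon A\to M$ and $b\colon B\to N$ satisfy $pa=bi$.
The terms of $T$ are projective, so $B\simeq A\oplus T$ as a graded
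object, and there is $g\in\Hom^0(B,M)$ with $gi=a$ and $pg=b$.
View $\Hom(T,K)$ as the subcomplex of $\Hom(B,M)$ formed by the maps $k$
with $ki=0$ and $pk=0$.
It contains the cocycle $\partial g$, so $\partial g=\partial k$ for some
$k\in\Hom^0(T,K)$.
Then $g-k$ is the required lifting.

\smallskip\noindent\emph{Factorization.}
Let $f\colon A\to C$ be a morphism.
By~(iii), $C$ is a quotient of some $T\in\sL$, and therefore of
the contractible complex $D=\cone(\id_T)[-1]\in\sL$.
Then $A\to A\oplus D\to C$ is a trivial cofibration followed by
a fibration.

Next, apply (iii) to get an epimorphic weak equivalence
$(u,v)\colon T\to\cone(f)=C\oplus A[1]$ with $T\in\sL$.
Put $B=A\oplus T$ with the differential $d(a,t)=(da-vt,\,dt)$, and define
$p\colon B\to C$ by $p(a,t)=fa+ut$.
The equations $dv+vd=0$ and $du+fv=ud$ say that $B$ is a complex and $p$
is a morphism of complexes.
The inclusion $A\to B$ is a cofibration, and $p$ is an epimorphism
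because $u$ is.
The cones of $p$ and of $(u,v)$ are the same complex
$C\oplus A[1]\oplus T[1]$, so $p$ is a trivial fibration.

We have obtained a model structure.
It is abelian by the description of its cofibrations and fibrations, and
hereditary because all objects are fibrant.

\smallskip\noindent\emph{Cofibrant generation.}
A morphism $p$ has the right lifting property with respect to
the morphisms $0\to\cone(\id_P)[n]$, \,$n\in\mathbb Z$, if and only if it
is surjective on elements, that is, a fibration.
Suppose that $p$ also has this property with respect to the cofibrations
$S\to\cone(\id_S)$, \,$S\in\sS$.
Then every morphism $S\to\ker p$ extends to a morphism
$\cone(\id_S)\to\ker p$, so it is null-homotopic.
By~(ii), $p$ is a trivial fibration.
Conversely, trivial fibrations have the right lifting property with
respect to all these cofibrations.
This proves~(a).

\smallskip
Part~(b): for $T\in\sL$, every extension of $T$ by a complex $A$ is
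termwise split, so $\Ext^1_{\sC(\sB)}(T,A)=H^1\Hom(T,A)$.
By (i) and~(ii), $\sW$ is thus the right $\Ext^1$-orthogonal of $\sL$, and
also of~$\sS$.
If $C$ is left $\Ext^1$-orthogonal to $\sW$, then the epimorphism onto $C$
in~(iii) splits, and $C\in\sL$.
So $(\sL,\sW)$ is the cotorsion pair generated by~$\sS$.
Special precovers are given by~(iii).
Factoring $C\to0$ as a cofibration followed by a trivial fibration embeds
$C$ into a complex from $\sW$ with cokernel in $\sL$, which is a special
preenvelope.
The pair is hereditary, as $\sW$ is closed under cokernels of
monomorphisms.

Part~(c): by~(i), $\sL$ is left orthogonal to $\sW$ in $\sK(\sB)$, so it
maps fully faithfully to the Verdier quotient by~$\sW$.
Essential surjectivity follows from~(iii).
\end{proof}

\Section{Generators} \label{gen-secn}

The two results of this section are
\cite[Corollaries~6.11 and~7.7, and Theorem~6.12]{PS}.
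There they are deduced from general theorems on combinatorial model
categories and from Brown representability.
With bases at hand, one can argue directly.

We use Krause's characterization of well generation
\cite[Theorem~A]{Kra}.
A triangulated category with coproducts is well generated if and only if
it has a set of objects $\sS_0$ such that:
\begin{enumerate}
\item an object receiving no nonzero morphisms from $\sS_0$ is zero;
\item if each of the morphisms $A_i\to T_i$ induces surjections on
morphisms from all $S\in\sS_0$, then so does their coproduct;
\item for some cardinal $\alpha$, every morphism from an object of $\sS_0$
to a coproduct factors through a subcoproduct with fewer than $\alpha$
summands.
\end{enumerate}

\begin{cor}
The triangulated categories\/ $\sD(\sB)$ and\/ $\sD^\ctr(\sB)$ are well
generated.
\end{cor}

\begin{proof}
Compare \cite[Proposition~4.9]{SS}.
By Theorem~\ref{main}(c), we may work in the full subcategory
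$\sH\subset\sK(\sB)$ spanned by $\sL$, where coproducts are termwise.
Let $\sS_0$ be a set of representatives of the small based complexes lying
in~$\sL$.
Condition~(1) follows from (i) and~(ii) above.

By Propositions~\ref{contra} and~\ref{derived}, every object of $\sH$ is
isomorphic to a based complex all of whose based subcomplexes lie
in~$\sL$.
Let $T_i$ be such complexes, and consider a morphism $S\to\coprod_iT_i$
with $S\in\sS_0$.
By~\eqref{support} and Lemma~\ref{small}, it factors through a small based
subcomplex.
The latter has the form $\coprod_iS_i$, where each $S_i\subset T_i$ is
isomorphic to an object of $\sS_0$ and at most $\kappa$ of them are
nonzero.
This gives~(3).
Lifting each inclusion $S_i\to T_i$ to $A_i$ gives~(2).
\end{proof}

\begin{thm}
The smallest strictly full triangulated subcategory\/
$\sT\subset\sK(\sB)$ which contains $P$ and is closed under coproducts
consists of all the homotopy projective complexes.
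Hence $P$ generates\/ $\sD(\sB)$ as a triangulated category with
coproducts.
\end{thm}

\begin{proof}
All objects of $\sT$ are homotopy projective.
Conversely, a homotopy projective complex is homotopy equivalent to its
resolution $\spn V$, so we have to show that $\spn V\in\sT$.
Consider the closed subsets $Y\subset V$ with $\spn Y\in\sT$.
If $Y\ne V$, the proof of Proposition~\ref{derived}(b) enlarges $Y$ to
another such subset.
By Zorn's lemma, it suffices to show that this family contains the union
of any nonempty well-ordered chain $(Y_\alpha)_{\alpha<\lambda}$ of its
members.
Let $T$ be the based complex spanned by this union.

We use the usual bar construction of a homotopy colimit.
For $\beta<\lambda$, let $\Delta_\beta$ be the augmented chain complex of
the simplex with the vertex set $[\beta,\lambda)$.
It is a contractible complex of free abelian groups, with one generator
of degree $-|\sigma|$ for each finite subset
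$\sigma\subset[\beta,\lambda)$.
Let $B\subset T\otimes\Delta_0$ be the based subcomplex spanned by
the basis elements $x\otimes\sigma$ such that $x\in Y_\alpha$ for all
$\alpha\in\sigma$.

Put $Y_{<\beta}=\bigcup_{\alpha<\beta}Y_\alpha$.
The conditions $x\in Y_{<\beta}$, for $\beta\le\lambda$, define
a continuous chain of based subcomplexes running from $0$ to~$B$.
Its successive quotients
$(\spn{Y_\beta}/\spn{Y_{<\beta}})\otimes\Delta_\beta$ are contractible.
Lemma~\ref{zorn}(b), applied to this chain with $A=B$, shows that $B$ is
contractible.

The conditions $|\sigma|\le n$ define another chain of based subcomplexes
$T=B_0\subset B_1\subset\cdots$ with union~$B$.
Here $B_n/B_{n-1}$ is a coproduct of complexes $\spn{Y_\alpha}[n]$, so
$B_n/T\in\sT$ for all~$n$.
The termwise split telescope sequence
\[
 0\longrightarrow\coprod\nolimits_nB_n/T\longrightarrow
 \coprod\nolimits_nB_n/T\longrightarrow B/T\longrightarrow0
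\]
gives $B/T\in\sT$.
Since $B$ is contractible, $T\simeq(B/T)[-1]$ in $\sK(\sB)$, and
$T\in\sT$.
\end{proof}

\Section{Hom Sets in Derived Categories} \label{hom-secn}

We return to an arbitrary locally presentable abelian category $\sE$,
whose generator $G$ need not be projective.
Let $C$ be a complex in $\sE$, and let $\pi\colon Q\to C$ be the terminal
based complex over it.
For a closed subset $Y$ of the basis of $Q$, write
$\pi_Y\colon\spn Y\to C$ for the restriction of~$\pi$.

\begin{prop} \label{cofinal}
For every quasi-isomorphism $s\colon D\to C$, there is a closed subset $Y$
such that $\pi_Y$ is a quasi-isomorphism and factors through $s$
in\/~$\sK(\sE)$.
\end{prop}

\begin{proof}
Let $f\colon C\to M$ be the natural morphism to the acyclic complex
$M=\cone(s)$.
By Lemma~\ref{zorn}(a), there is a maximal pair $(Y,h)$ with
$\partial h=f\pi_Y$.
Since $f\pi_Y$ is null-homotopic, $\pi_Y$ factors through $s$
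in~$\sK(\sE)$.
It remains to show that $\cone(\pi_Y)$ is acyclic.
As $G$ is a generator, it suffices to show that every element
$(c,-z)$ of this cone with zero differential induces the zero morphism
from $G$ to the cohomology object.

For such an element we have $z\in\spn Y$, \,$dz=0$, and $\pi z=dc$.
Hence the element $w=fc-hz$ of $M$ satisfies $dw=0$.
Consider the endomorphisms $e\colon G\to G$ such that $we=dm$ for some
element $m$ of~$M$.
They are jointly epimorphic.
Indeed, the pullback of the differential of $M$ along $w$ is
an epimorphism $G'\to G$, since $M$ is acyclic; and the morphisms
$G\to G'$ are jointly epimorphic.

For each such $e$, Corollary~\ref{fill}(b) provides a basis element $x$ of
$Q$ with $dx=ze$ and $\pi x=ce$.
If $x$ were not in $Y$, we could extend $h$ to the closed subset
$Y\cup\{x\}$ by putting $hx=m$, because
\[
 dm+h(dx)=we+hze=fce=f\pi x.
\]
So $x\in Y$ by maximality, and $(c,-z)e=d(0,x)$ is a coboundary in
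$\cone(\pi_Y)$.
Thus the morphism induced by $(c,-z)$ to the cohomology vanishes after
composition with each~$e$, and therefore it is zero.
\end{proof}

\begin{thm}
For every locally presentable abelian category\/ $\sE$, the morphisms
between any two objects of\/ $\sD(\sE)$ form a set.
\end{thm}

\begin{proof}
This is \cite[Theorem~10.5]{PS}.
A morphism $C\to N$ in $\sD(\sE)$ is a fraction $C\leftarrow D\to N$ whose
left arrow is a quasi-isomorphism.
By Proposition~\ref{cofinal}, it is equal to $g\,\pi_Y^{-1}$ for some
closed subset $Y$ of the basis of $Q$ and some morphism of complexes
$g\colon\spn Y\to N$.
The pairs $(Y,g)$ form a set.
\end{proof}

\end{document}
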